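\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[The sharp isoperimetric criterion for hyperbolicity]{A short proof of the sharp isoperimetric criterion for Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wenger's theorem that a quadratic isoperimetric inequality with constant below $\frac{1}{4\pi}$ forces Gromov hyperbolicity. The proof covers the general form of the theorem, in which loops are filled by integral currents in $L^\infty$. It slices one filling of a long loop and applies the pigeonhole principle twice. No compactness theorem for currents, Sobolev maps or metric spaces is needed.
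\end{abstract}

\maketitle

\section{Introduction}

A loop of length $L$ in the Euclidean plane can be filled with area $L^2/4\pi$, and a round circle cannot be filled with less. Wenger \cite{Wenger} discovered that a geodesic space which improves on this constant at large scales must be Gromov hyperbolic. This means that, for some $\delta$, all its geodesic triangles are $\delta$-slim.

\begin{thm}[Wenger]\label{thm:discs}
Let $X$ be a geodesic metric space and $\varepsilon>0$. If all sufficiently long Lipschitz loops $\gamma$ in $X$ bound Lipschitz discs $\phi\colon D^2\to X$ with
\[
\area(\phi)\le\frac{1-\varepsilon}{4\pi}\length(\gamma)^2,
\]
then $X$ is Gromov hyperbolic.
\end{thm}

Here $\area$ is the parametrized Hausdorff area. The main theorem of \cite{Wenger}, stated below as Theorem~\ref{thm:main}, goes further. It asks for the constant $\frac{1-\varepsilon}{4\pi}$ only for fillings by integral currents in the larger space $L^\infty(X)$, provided that some thickening of $X$ has a quadratic isoperimetric inequality with an arbitrary constant. The purpose of this article is to give a simpler proof of both theorems.

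Criteria with smaller constants go back to Gromov \cite{Gromov}. For the sharp constant, Wenger chooses fillings whose rescaled supports are uniformly compact; this uses a decomposition of $1$-cycles into loops and the regularized fillings of \cite{WengerGAFA}. He passes to a limit by Gromov's compactness theorem and by the compactness and closure theorems of Ambrosio and Kirchheim \cite{AK}, and then differentiates the limit to find a normed plane. To deduce Theorem~\ref{thm:discs} he also constructs a thickening from injective envelopes and uses the minimality theorem of Burago and Ivanov \cite{BI02}. Later proofs treat fillings by discs in $X$ itself. Lytchak, Wenger and Young \cite{LWY} prove Theorem~\ref{thm:discs} for locally compact spaces, using the existence and regularity of area minimizing Sobolev discs. Ikonen and Wenger \cite{IW} treat complete spaces, and allow Sobolev discs, by developing ultralimits of Sobolev maps. Both arguments rest on the stability of isoperimetric inequalities under ultralimits.

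We keep Wenger's plan of finding a normed plane at large scales and testing the hypothesis on its isoperimetrix. The simplification is that the plane is found without constructing a limit surface. Apart from the basic rules of calculus for currents, all we need from geometric measure theory is that a surface meets almost every fibre of a Lipschitz map to $\R^2$ in finitely many points.

\subsection{Outline of the main argument}
Suppose that $X$ is not Gromov hyperbolic.

{\it Step 1:} There are loops of length comparable to $R$, with $R$ arbitrarily large, which a Lipschitz map to $\R^2$ sends once around a triangle of area $R^2$. We fill such a loop with area $O(R^2)$. The fibres of the filling are finite sets with integer weights. By the pigeonhole principle there is a scale at which most fibres split into small, widely separated clusters. Following one cluster over a square lattice gives a large grid whose edges have bounded average length at that scale.

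{\it Step 2:} A strictly convex energy of this grid does not increase when the mesh is doubled. By the pigeonhole principle there is a mesh at which it hardly changes. At that mesh, part of the grid is nearly isometric to part of a normed plane.

{\it Step 3:} We copy the isoperimetrix of this plane into $X$ and extend the linear forms to Lipschitz functions. Stokes' formula and a trigonometric identity of Sas then show that the copy has no filling as small as the hypothesis demands.

Several of the ideas have a history. The loop and the map in Step 1 are essentially those of \cite[Lemma 4.2]{Wenger}, where the loop comes from a theorem of Bonk \cite{Bonk}. The estimate comparing nearby fibres is the bounded variation estimate of Jerrard and Soner, in the form given in \cite[Section 7]{AK}. There it serves to follow the points of the fibres in the proof of a rectifiability criterion, and Step 1 is a finite substitute for that argument. Step 2 is an instance of coarse differentiation; compare \cite{Matousek} and \cite{EFW}. It ends with an observation on metrics with linear geodesics, of the kind studied by Hitzelberger and Lytchak \cite{HL}.

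\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves two known facts of plane convex geometry. Steps 1, 2 and 3 occupy Sections~\ref{sec:grids}, \ref{sec:norm} and \ref{sec:main}. The last section also treats the Hausdorff and Holmes--Thompson areas and derives Theorem~\ref{thm:discs}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,s)$ for closed balls, $|E|$ for the Lebesgue measure of $E\subset\R^2$, and $|\cdot|_1$, $|\cdot|_\infty$ for the usual norms on $\R^2$. A metric space $X$ is regarded as a subset of the space $L^\infty(X)$ of bounded functions through the Kuratowski embedding. For a Lipschitz loop $\gamma$ and Lipschitz functions $f,g$ we put
\[
\int_\gamma f\,dg:=\int (f\circ\gamma)(g\circ\gamma)'\,dt .
\]

\subsection{Integral currents and their slices}
Let $Y$ be a complete metric space and $\I_2(Y)$ the group of integral $2$-currents of \cite{AK}. A current $S\in\I_2(Y)$ assigns a number $S(h,f,g)$, thought of as $\int_S h\,df\wedge dg$, to Lipschitz functions $h,f,g$ with $h$ bounded. It obeys the product and chain rules which this notation suggests \cite[Theorem 3.5]{AK}. Its mass measure $\|S\|$ is the least measure such that
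\[
|S(h,f,g)|\le\lip(f)\lip(g)\int|h|\,d\|S\|,
\]
and its mass is $\M(S):=\|S\|(Y)$. The boundary is the $1$-current $\partial S(f,g):=S(1,f,g)$, whose mass measure is defined in the same way. A loop $\gamma$ \emph{bounds} $S$ if $\partial S(f,g)=\int_\gamma f\,dg$ for all $f,g$. In that case $\M(\partial S)\le\length(\gamma)$ and
\begin{equation}\label{eq:stokes}
\Big|\int_\gamma f\,dg\Big|\le\lip(f)\lip(g)\,\M(S).
\end{equation}

Let $F=(f,g)\colon Y\to\R^2$ have $1$-Lipschitz components. The \emph{slices} of $S$ by $F$ form a measurable family $(\sigma_p)_{p\in\R^2}$ of signed measures with the following properties \cite[Theorems 5.6 and 5.7]{AK}. Each $\sigma_p$ is a finite integer combination of Dirac masses at points of $F^{-1}(p)$. All these points lie in one separable subset of $Y$. Finally, writing $\sigma_p(u):=\int u\,d\sigma_p$, we have
\begin{equation}\label{eq:slices}
\int|\sigma_p|(Y)\,dp\le\M(S),\qquad
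\int\sigma_p(u)\,\psi(p)\,dp=S\big(u\cdot(\psi\circ F),f,g\big)
\end{equation}
for bounded Lipschitz $u$ and $\psi\in C_c^\infty(\R^2)$. If $S$ is induced by a Lipschitz disc, then $\sigma_p$ counts the preimages of $p$ with the sign of the Jacobian, and \eqref{eq:slices} comes from the area formula.

\subsection{Admissible spaces}
A \emph{thickening} of $X$ is a metric space which contains $X$ isometrically and lies within bounded distance of it. Following \cite{Wenger}, we call $X$ \emph{admissible} if there are a complete thickening $Y$ and a constant $C$ such that each Lipschitz loop $\gamma$ in $Y$ bounds some $S\in\I_2(Y)$ with
\begin{equation}\label{eq:quadratic}
\M(S)\le C\length(\gamma)^2 .
\end{equation}
We call $X$ \emph{weakly admissible} if this is required only of sufficiently long loops which lie in $X$. Our proof uses only the weaker property. For this reason no thickening has to be constructed for Theorem~\ref{thm:discs}.

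\subsection{Area functionals and convex bodies}
The first lemma is the averaging identity behind Sas' theorem on inscribed polygons \cite{Sas}. It is the source of the constant $\frac1{4\pi}$.

\begin{lem}\label{lem:sas}
Let $K=-K\subset\R^2$ be a convex body. There is a piecewise continuous $2\pi$-periodic map $\zeta\colon\R\to K$ such that, for all $\theta$,
\[
\frac1{2\pi}\int_0^{2\pi}\det\big(\zeta(t),\zeta(t+\theta)\big)\,dt=\frac{|K|}{\pi}\sin\theta .
\]
In particular, $\det(\xi,\eta)\ge|K|/\pi$ for some $\xi,\eta\in K$.
\end{lem}

\begin{proof}
Write $K=\{(x,y):|x|\le a,\ -h(-x)\le y\le h(x)\}$. Put $\zeta(t):=(a\cos t,y(t))$, where $y(t):=h(a\cos t)$ for $0\le t<\pi$ and $y(t+\pi)=-y(t)$. Then $|K|=2\int_{-a}^ah=a\int_0^{2\pi}y(t)\sin t\,dt$. Hence the integral in the statement equals
\[
a\int_0^{2\pi}y(t)\big(\cos(t-\theta)-\cos(t+\theta)\big)\,dt=2|K|\sin\theta .\qedhere
\]
\end{proof}

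The rest of this subsection is needed only for fillings by discs. For a seminorm $s$ on $\R^2$ let $\jac(s):=\pi/|\{s\le1\}|$, and let $\jac^{ht}(s)$ be $1/\pi$ times the area of the set of linear forms bounded by $s$. The Hausdorff and Holmes--Thompson areas of a Lipschitz map $\phi$ from the unit disc $D^2$ to a metric space are
\[
\area(\phi):=\int_{D^2}\jac(\md\phi_x)\,dx,\qquad \area^{ht}(\phi):=\int_{D^2}\jac^{ht}(\md\phi_x)\,dx .
\]
Here $\md\phi_x(v):=\lim_{t\searrow0}d(\phi(x+tv),\phi(x))/t$, which is a seminorm for almost every $x$ by \cite{Kirchheim}. We say that the loop $\phi|_{\partial D^2}$ bounds $\phi$. The following inequality, and its proof by mixed areas, are due to Burago and Ivanov \cite[Proposition 2.2]{BI12}.

\begin{lem}\label{lem:mixed}
If $\alpha_1,\dots,\alpha_k$ are linear forms on $\R^2$ bounded by a seminorm $s$, then
\[
\frac{\pi}{2k^2}\sum_{i,l=1}^k|\alpha_i\wedge\alpha_l|\le\jac(s).
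\]
\end{lem}

\begin{proof}
Both sides vanish if $s$ is degenerate. Otherwise let $P:=\{s\le1\}$, write $\alpha_i=\det(w_i,\cdot)$, and let $Z$ be the Minkowski sum of the segments $[0,w_i]$. Then $|Z|=\frac12\sum_{i,l}|\alpha_i\wedge\alpha_l|$, and the mixed area of $Z$ and $P$ is $V(Z,P)=\sum_i\max_P\alpha_i\le k$. Now apply Minkowski's inequality $|Z|\,|P|\le V(Z,P)^2$.
\end{proof}

\section{Quadratic fillings and grids}\label{sec:grids}

For an integer $m\ge1$ let $Q_m:=\{-m,\dots,m\}^2$. An \emph{edge} of $Q_m$ is an unordered pair $ab$ of its points with $|a-b|_1=1$. There are at most $9m^2$ points and at most $12m^2$ edges.

\begin{defn}\label{def:grids}
A metric space $Y$ \emph{contains large grids} if there is a constant $A$ such that for every $m$ there are $\rho\ge m$ and $\varphi\colon Q_m\to Y$ with
\[
d(\varphi(a),\varphi(b))\ge\rho|a-b|_\infty\ \text{ for all }a,b,\qquad
\sum_{\text{edges }ab}d(\varphi(a),\varphi(b))\le A\rho m^2 .
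\]
\end{defn}

The aim of this section is the following result.

\begin{prop}\label{prop:grids}
Let $X$ be a weakly admissible geodesic space, with thickening $Y$ as in \eqref{eq:quadratic}. If $X$ is not Gromov hyperbolic then $Y$ contains large grids.
\end{prop}

We first produce the loop to be filled, by a standard argument with tripods; compare \cite[Chapter 2]{GH}.

\begin{lem}\label{lem:loop}
Let $X$ be geodesic and not Gromov hyperbolic. For arbitrarily large $R$ there is a Lipschitz loop in $X$ of length at most $30R$ which consists of a geodesic segment of length $2R$, with midpoint $z$, and a path at distance at least $R$ from $z$.
\end{lem}

\begin{proof}
View a geodesic triangle as a closed curve, and let $\tau$ be the usual map onto its comparison tripod. It is isometric on each side and does not increase distances. Let $4R$ be the largest distance between two points with the same image. The triangle is $4R$-slim, so it can be chosen with $R$ arbitrarily large.

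We have $4R=d(\alpha(t),\beta(t))$, where $\alpha,\beta$ are two sides parametrized by arc-length from their common vertex and $\tau(\alpha(t))=\tau(\beta(t))$. Thus $t\ge2R$. We take the segment $\alpha([t-2R,t])$, whose midpoint is $z:=\alpha(t-R)$. For every $s$ we have $|s-t|\le d(\alpha(t),\beta(s))$ and therefore $4R\le2d(\alpha(t),\beta(s))$. So $z$ has distance at least $R$ from $\beta$. It also has distance at least $R$ from the third side, since this is true in the tripod.

It remains to shorten the triangle. The points which $\tau$ maps outside $B(\tau(z),3R)$ form at most three arcs, and the two ends of each arc have the same image. Replace each arc by a geodesic between its ends. These geodesics have length at most $4R$ and their ends are at least $3R$ away from $z$, so they stay at least $R$ away from $z$. What is left of each side has length at most $6R$. The total length is at most $12R+18R$.
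\end{proof}

Now let $X$ and $Y$ be as in Proposition~\ref{prop:grids}. Let $\gamma$ be a loop from the lemma, with $R$ so large that $\gamma$ bounds some $S\in\I_2(Y)$ satisfying \eqref{eq:quadratic}. With $C_1:=900C+30$ we have
\begin{equation}\label{eq:mass}
\M(S)+R\,\M(\partial S)\le C_1R^2 .
\end{equation}
Let $z'$ be the initial point of the geodesic segment, and let $\sigma_p$ be the slices of $S$ by the map $F=(f,g)$, where
\[
f:=\max\{0,R-d(z,\cdot)\},\qquad g:=d(z',\cdot)-R .
\]
Along the segment $g$ runs from $-R$ to $R$ and $f=R-|g|$. On the rest of $\gamma$ we have $f=0$. So $F\circ\gamma$ goes once around the triangle $\Delta:=\{(x,y):0\le x\le R-|y|\}$, which has area $R^2$. We compare slices by means of the pseudometric
\[
W(p,q):=\sup\big\{|\sigma_p(u)-\sigma_q(u)|\;:\;u\colon Y\to[-R,R]\text{ is $1$-Lipschitz}\big\}.
\]
Since all slices live on one separable set, the supremum may be taken over a fixed countable family of functions $u$.

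\begin{lem}\label{lem:slices}
The slices have the following properties.
\begin{enumerate}
\item[(i)] $\sigma_p(Y)=1$ for almost every $p\in\Delta$.
\item[(ii)] $\int W(p,p+\rho e_i)\,dp\le C_1\rho R^2$ for all $\rho>0$ and $i=1,2$.
\item[(iii)] For all $x\in Y$ and $p,q\in\R^2$, the radii $s\in[0,R]$ with $\sigma_p(B(x,s))\ne\sigma_q(B(x,s))$ form a set of measure at most $W(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi\colon\R^2\to\R$ be smooth, bounded and Lipschitz. By \eqref{eq:slices} and the chain and product rules,
\begin{equation}\label{eq:parts}
\int\sigma_p(u)\,\partial_1\Psi(p)\,dp=S(u,\Psi\circ F,g)=\partial S\big(u\cdot(\Psi\circ F),g\big)-S(\Psi\circ F,u,g).
\end{equation}
Let $\psi\in C_c^\infty(\R^2)$ be arbitrary.

(i) Take $u=1$ and $\Psi(x,y):=\int_0^x\psi(t,y)\,dt$. Then \eqref{eq:parts} reads
\[
\int\sigma_p(Y)\,\psi(p)\,dp=\int_\gamma\Psi\circ F\,dg=\int_{-R}^R\Psi(R-|y|,y)\,dy=\int_\Delta\psi .
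\]

(ii) We treat $i=1$; for $i=2$ exchange the roles of $f$ and $g$. Let $\mu$ be the image under $F$ of the measure $\|S\|+R\|\partial S\|$, and put $\nu(E):=\int_0^\rho\mu(E+te_1)\,dt$. By \eqref{eq:mass}, $\nu(\R^2)\le C_1\rho R^2$. Take $u$ as in the definition of $W$, and take $\Psi(p):=\int_0^\rho\psi(p-te_1)\,dt$. Then $\partial_1\Psi(p)=\psi(p)-\psi(p-\rho e_1)$, and \eqref{eq:parts} gives
\[
\Big|\int\big(\sigma_p(u)-\sigma_{p+\rho e_1}(u)\big)\psi(p)\,dp\Big|\le\int|\Psi|\,d\mu\le\int|\psi|\,d\nu .
\]
So $|\sigma_p(u)-\sigma_{p+\rho e_1}(u)|$ is bounded almost everywhere by the density of the absolutely continuous part of $\nu$. Take the supremum over the countable family and integrate.

(iii) Let $k(s):=(\sigma_p-\sigma_q)(B(x,s))$, which is an integer. The function $u:=\int_0^R\operatorname{sgn}(k(s))\,\chi_{B(x,s)}\,ds$ is $1$-Lipschitz and bounded by $R$. Therefore
\[
\int_0^R|k(s)|\,ds=\sigma_p(u)-\sigma_q(u)\le W(p,q).\qedhere
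\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grids}]
Given $m$, put $\lambda:=6+108C_1m^2$ and choose an integer $J\ge(27C_1m^2)^2$. Carry out the construction above with $R\ge m\lambda^J$.

We first choose the scale. For $0\le j<J$ let $E_j$ be the set of $p$ such that some two points of $\spt\sigma_p$ have distance in $(m\lambda^j,m\lambda^{j+1}]$. It is measurable, because $|\sigma_p|\otimes|\sigma_p|$ depends measurably on $p$. If $\spt\sigma_p$ has $n$ points, then $p$ lies in at most $\min\{J,n^2\}\le n\sqrt J$ of these sets. So $\sum_j|E_j|\le\sqrt J\,C_1R^2$ by \eqref{eq:slices}, and for some $j$ we have $|E_j|\le R^2/(27m^2)$. Fix this $j$ and put $\rho:=m\lambda^j$. Note that $\rho\ge m$ and $\lambda\rho\le R$.

Next we position the lattice. The set of $p$ for which $p+\rho Q_m$ meets $E_j$ has measure at most $R^2/3$. By Lemma~\ref{lem:slices}(ii) and Markov's inequality, so does the set of $p$ for which
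\[
T:=\sum_{\text{edges }ab}W(p+\rho a,p+\rho b)
\]
exceeds $36C_1m^2\rho$. By Lemma~\ref{lem:slices}(i) we can fix $p\in\Delta$ outside both sets with $\sigma_p(Y)=1$. For $a,b\in Q_m$ write $\sigma^a:=\sigma_{p+\rho a}$ and $W_{ab}:=W(p+\rho a,p+\rho b)$. Then
\[
W_{ab}\le T\qquad\text{and}\qquad 6\rho+3T\le\lambda\rho .
\]

No distance in $\spt\sigma^a$ lies in $(\rho,\lambda\rho]$. So for $x\in\spt\sigma^a$ the set $B(x,s)\cap\spt\sigma^a$ is the same for all $s\in[\rho,\lambda\rho]$. We call it the cluster of $x$, and we call $x$ \emph{essential for} $\sigma^a$ if its cluster has non-zero $\sigma^a$-measure. Since $\lambda\ge2$, the clusters partition $\spt\sigma^a$. As $\sigma^0(Y)=1$, there is a point $x_0$ which is essential for $\sigma^0$.

\smallskip
\noindent{\it Claim. Let $a,b\in Q_m$. If $x$ is essential for $\sigma^a$, then some $y$ with $d(x,y)\le2\rho+W_{ab}$ is essential for $\sigma^b$.}
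\smallskip

Put $w:=W_{ab}$. The intervals $[\rho,2\rho+w]$ and $[3\rho+w,4\rho+2w]$ are longer than $w$. They lie in $[\rho,\lambda\rho]$, where $\sigma^a(B(x,\cdot))\ne0$. By Lemma~\ref{lem:slices}(iii) they contain radii $s$ and $s'$, respectively, at which $\sigma^b(B(x,\cdot))\ne0$. Pick $y\in B(x,s)\cap\spt\sigma^b$. Then
\[
B(y,\rho)\subset B(x,s')\subset B(y,6\rho+3w)\subset B(y,\lambda\rho).
\]
So the cluster of $y$ has measure $\sigma^b(B(x,s'))\ne0$, which proves the claim.

For each $a\in Q_m$ use the claim to choose a point $\varphi(a)\in B(x_0,2\rho+T)$ which is essential for $\sigma^a$. Since $F(\varphi(a))=p+\rho a$, we have $d(\varphi(a),\varphi(b))\ge\rho|a-b|_\infty$. If $ab$ is an edge, the claim gives $y\in\spt\sigma^b$ with $d(\varphi(a),y)\le2\rho+W_{ab}$. Then $d(y,\varphi(b))\le3(2\rho+T)\le\lambda\rho$, which forces $d(y,\varphi(b))\le\rho$. Hence $d(\varphi(a),\varphi(b))\le3\rho+W_{ab}$. Summing over the edges gives Definition~\ref{def:grids} with $A=36(1+C_1)$.
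\end{proof}

\section{Grids and normed planes}\label{sec:norm}

Let $\Lambda\subset\R^2$ be the set of points with dyadic rational coordinates.

\begin{prop}\label{prop:norm}
If $Y$ contains large grids, then there are a norm $\|\cdot\|$ on $\R^2$, numbers $r_n\to\infty$ and maps $\psi_n\colon\Lambda\to Y$ such that
\[
r_n^{-1}d(\psi_n(w),\psi_n(w'))\to\|w-w'\|\qquad\text{for all }w,w'\in\Lambda .
\]
\end{prop}

\begin{proof}
The function $\Phi(t):=\sqrt{1+t^2}$ is strictly increasing and strictly convex on $[0,\infty)$, and $\Phi(t)\le1+t$. For a pseudometric $\delta$ defined at $w$, $w+v$ and $w+2v$, put
\[
\beta(\delta;w,v):=\tfrac12\Phi\big(\delta(w,w+v)\big)+\tfrac12\Phi\big(\delta(w+v,w+2v)\big)-\Phi\big(\tfrac12\delta(w,w+2v)\big).
\]
This number is non-negative, and if it vanishes then
\begin{equation}\label{eq:double}
\delta(w,w+2v)=2\delta(w,w+v).
\end{equation}

Enumerate $\Lambda\times\Lambda$ as $(w_i,v_i)_{i\ge1}$ and fix $n$. Choose a set $\mathcal K$ of $n$ consecutive powers of $2$, all at least $1$, and an integer $m\ge n$, such that $kw_i$, $k(w_i+v_i)$ and $k(w_i+2v_i)$ lie in $Q_m$ for all $k\in\mathcal K$ and $i\le n$. Let $\varphi\colon Q_{2m}\to Y$ and $\rho$ be as in Definition~\ref{def:grids}. For $a\in\Z^2$ and $k\ge1$ put
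\[
\delta_{a,k}(w,w'):=\frac{d(\varphi(a+kw),\varphi(a+kw'))}{k\rho}
\]
wherever this is defined. Consider the energies
\[
\mathcal E_i(k):=\frac1{\#Q_m}\sum_b\Phi\big(\delta_{b,k}(0,v_i)\big),
\]
where the sum runs over all $b$ with $b,b+kv_i\in Q_{2m}$.

Let $i\le n$ and $k\in\mathcal K$. Join each such $b$ to $b+kv_i$ by a translate of one monotone lattice path. These paths stay in $Q_{2m}$ and use each edge at most $k|v_i|_1$ times. Therefore
\[
\mathcal E_i(k)\le\frac{\#Q_{2m}+4Am^2|v_i|_1}{\#Q_m}\le A_i:=4+A|v_i|_1 .
\]
In particular, the mean of $\delta_{a,k}(w_i,w_i+v_i)$ over $a\in Q_m$ is at most $A_i$. Moreover,
\[
\frac1{\#Q_m}\sum_{a\in Q_m}\beta(\delta_{a,k};w_i,v_i)\le\frac1{\#Q_m}\sum_b\beta(\delta_{b,k};0,v_i)\le\mathcal E_i(k)-\mathcal E_i(2k),
\]
where now $b$ runs over the points with $b,b+2kv_i\in Q_{2m}$. For the first inequality put $b=a+kw_i$ and use $\beta\ge0$. For the second use $\Phi\ge0$ and $\frac12\delta_{b,k}(0,2v_i)=\delta_{b,2k}(0,v_i)$. The right-hand side telescopes, so its mean over $k\in\mathcal K$ is at most $A_i/n$. It follows that
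\[
\sum_{i\le n}\frac{\delta_{a,k}(w_i,w_i+v_i)+n\,\beta(\delta_{a,k};w_i,v_i)}{2^iA_i}
\]
has mean at most $2$ over $(a,k)\in Q_m\times\mathcal K$. Fix a pair $(a,k)$ for which it is at most $2$. Put $r_n:=k\rho\ge n$. Define $\psi_n(w):=\varphi(a+kw)$ where this makes sense, and arbitrarily elsewhere.

The pseudometrics $\delta_n(w,w'):=r_n^{-1}d(\psi_n(w),\psi_n(w'))$ on $\Lambda$ satisfy, for $n\ge i$,
\[
|v_i|_\infty\le\delta_n(w_i,w_i+v_i)\le2^{i+1}A_i,\qquad \beta(\delta_n;w_i,v_i)\le2^{i+1}A_i/n .
\]
A diagonal subsequence therefore converges pointwise to a metric $\delta$ on $\Lambda$. It dominates the metric of $|\cdot|_\infty$ and satisfies \eqref{eq:double} for all $w,v\in\Lambda$.

We show that $\delta$ comes from a norm. By \eqref{eq:double} we have $\delta(w,w+tv)=t\delta(w,w+v)$ whenever $t=2^j$ with $j\in\Z$. Given $w,w',v\in\Lambda$ and such a $t$, the point $x:=w+v+t(w'-w)$ thus satisfies
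\begin{align*}
\delta(w,x)&=t\delta(w,w'+v/t)\le t\delta(w,w')+\delta(w',w'+v),\\
\delta(w+v,x)&=t\delta(w+v,w'+v).
\end{align*}
Adding these and letting $t\to0$ gives $\delta(w,w+v)\le\delta(w',w'+v)$. Hence $\|v\|:=\delta(w,w+v)$ does not depend on $w$. This function is even and subadditive, and $\|2v\|=2\|v\|$. For integers $0\le l\le2^j$ we get
\[
2^j\|v\|\le\|lv\|+(2^j-l)\|v\|\le2^j\|v\|,
\]
so $\|lv\|=l\|v\|$. Thus $\|\cdot\|$ is homogeneous over the dyadic rationals. It is therefore Lipschitz on $\Lambda$ and extends to a norm on $\R^2$.
\end{proof}

\section{Statement and proof of the main theorem}\label{sec:main}

For admissible spaces the following is \cite[Theorem 5.1]{Wenger}.

\begin{thm}\label{thm:main}
Let $X$ be a geodesic metric space which is admissible, or only weakly admissible, and let $\varepsilon,s_0>0$. Assume that each Lipschitz loop $\gamma$ in $X$ of length at least $s_0$ bounds some $S\in\I_2(L^\infty(X))$ with
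\[
\M(S)\le\frac{1-\varepsilon}{4\pi}\length(\gamma)^2 .
\]
Then $X$ is Gromov hyperbolic. Moreover, some complete thickening of $X$ satisfies a linear isoperimetric inequality for curves.
\end{thm}

The hypothesis will be tested on the following loops.

\begin{lem}\label{lem:test}
Let $X$ be a weakly admissible geodesic space which is not Gromov hyperbolic. There are a convex body $K=-K\subset\R^2$, numbers $R_j\to\infty$, Lipschitz loops $\gamma_j$ in $X$ with $\length(\gamma_j)\to\infty$, and $R_j^{-1}$-Lipschitz functions $u_j^\xi\colon L^\infty(X)\to\R$ for $\xi\in K$, such that
\[
\limsup_{j\to\infty}\frac{\length(\gamma_j)}{R_j}\le2|K|,\qquad
\lim_{j\to\infty}\int_{\gamma_j}u_j^\xi\,du_j^\eta=|K|\det(\xi,\eta)
\]
for all $\xi,\eta\in K$.
\end{lem}

\begin{proof}
Propositions~\ref{prop:grids} and \ref{prop:norm} provide $\|\cdot\|$, $r_n$ and maps $\psi_n$ into a thickening of $X$. Moving the image points by a bounded amount does not affect the limit, so we may assume that $\psi_n(\Lambda)\subset X$. Let
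\[
K:=\{\xi\in\R^2:\det(\xi,v)\le\|v\|\text{ for all }v\}.
\]
This is the dual unit ball turned by a right angle, that is, the isoperimetrix of the norm. By duality, $\|v\|=\max_{\xi\in K}\det(\xi,v)$. Let $c\colon\R/\Z\to\partial K$ be a counterclockwise parametrization with constant speed $\ell=\|c'\|$. For almost every $t$ the body $K$ lies to the left of the tangent line at $c(t)$, so $\|c'(t)\|=\det(c(t),c'(t))$. Integrating gives $\ell=2|K|$.

Given $j$, choose points of $\Lambda$ within $\|\cdot\|$-distance $j^{-2}$ of the points $c(i/j)$, $i\in\Z/j\Z$, and apply $\psi_n$ with $n$ large. This yields $R_j\ge j$ and points $x_i\in X$ with
\[
\big|R_j^{-1}d(x_i,x_l)-\|c(i/j)-c(l/j)\|\big|\le3j^{-2}\qquad\text{for all }i,l .
\]
Let $\gamma_j\colon\R/\Z\to X$ be a piecewise geodesic loop with $\gamma_j(i/j)=x_i$ and constant speed on each piece. It is $(\ell+3/j)R_j$-Lipschitz, and
\[
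R_j^{-1}d(\gamma_j(s),\gamma_j(t))\to\|c(s)-c(t)\|
\]
uniformly in $s$ and $t$. This proves both statements about length.

For $\xi\in K$ define
\[
u_j^\xi(y):=\min_t\big\{\det(\xi,c(t))+R_j^{-1}d(y,\gamma_j(t))\big\}.
\]
The functions $u_j^\xi\circ\gamma_j$ have bounded Lipschitz constants. They converge uniformly to $\det(\xi,c)$, because $\det(\xi,\cdot)$ is $1$-Lipschitz for $\|\cdot\|$. So their derivatives converge weakly, and
\[
\int_{\gamma_j}u_j^\xi\,du_j^\eta\to\int_0^1\det(\xi,c)\det(\eta,c')\,dt .
\]
By Green's formula the limit is the signed area of the image of $K$ under the linear map $(\det(\xi,\cdot),\det(\eta,\cdot))$. The determinant of this map is $\det(\xi,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not Gromov hyperbolic and apply Lemma~\ref{lem:test}. For large $j$, the hypothesis and \eqref{eq:stokes} give
\[
\int_{\gamma_j}u_j^\xi\,du_j^\eta\le\frac{1-\varepsilon}{4\pi}\cdot\frac{\length(\gamma_j)^2}{R_j^2}.
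\]
We may assume $\varepsilon<1$. In the limit, $\det(\xi,\eta)\le(1-\varepsilon)|K|/\pi$ for all $\xi,\eta\in K$. This contradicts Lemma~\ref{lem:sas}, so $X$ is Gromov hyperbolic.

The last assertion is a standard property of hyperbolic spaces, whose proof we recall. Let $E$ be the injective hull of $X$. It is complete and geodesic, and Lipschitz maps into $E$ extend with the same constant. Since $X$ is geodesic and hyperbolic, \cite[Proposition 1.3]{Lang} shows that $E$ is a thickening of $X$ and that, for some $\delta\ge0$ and all $a,b,o,x\in E$,
\[
d(a,b)+d(o,x)\le\max\{d(a,x)+d(o,b),\,d(b,x)+d(o,a)\}+\delta .
\]
A loop of length $L$ in $E$ bounds a current of mass at most $L^2$, obtained by extending its constant speed parametrization to $D^2$. Put $h:=\delta+1$ and suppose $L>2h$. Let $x$ be a point of the loop farthest from a base point $o$, and let $a,b$ be the ends of the arc of length $2h$ centred at $x$. The inequality above gives $d(a,b)\le2h-1$. Replacing the arc by a geodesic thus shortens the loop by at least $1$ and splits off a loop of length at most $4h$. By induction, every loop of length $L$ in $E$ bounds a current of mass at most $16h^2L$.
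\end{proof}

The same loops give the variants recorded in \cite[Remark 5.2]{Wenger}.

\begin{thm}\label{thm:variants}
Theorem~\ref{thm:main} remains true if the currents $S$ are replaced by Lipschitz discs $\phi\colon D^2\to L^\infty(X)$ and $\M(S)$ is replaced by {\rm(a)} $\area(\phi)$, or by {\rm(b)} $\area^{ht}(\phi)$.
\end{thm}

\begin{proof}
Suppose that $X$ is not Gromov hyperbolic, and let $\phi_j$ be the discs which the hypothesis provides for the loops $\gamma_j$ of Lemma~\ref{lem:test}. Their areas, divided by $R_j^2$, have upper limit at most $(1-\varepsilon)|K|^2/\pi$. Let $\xi_1,\dots,\xi_k\in K$.

(a) The differentials of the functions $u_j^{\xi_i}\circ\phi_j$ are bounded almost everywhere by $R_j^{-1}\md\phi_j$. By Stokes' formula and Lemma~\ref{lem:mixed},
\[
\frac{\pi}{2k^2}\sum_{i,l}\Big|\int_{\gamma_j}u_j^{\xi_i}\,du_j^{\xi_l}\Big|\le\frac{\area(\phi_j)}{R_j^2}.
\]
Letting $j\to\infty$, we get
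\[
\frac{\pi}{2k^2}\sum_{i,l}|\det(\xi_i,\xi_l)|\le(1-\varepsilon)\frac{|K|}{\pi}.
\]
Take $\xi_i:=\zeta(2\pi i/k)$ with $\zeta$ from Lemma~\ref{lem:sas}. As $k\to\infty$, the left-hand side tends to
\[
\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}|\det(\zeta(t),\zeta(t+\theta))|\,dt\,d\theta\ge\frac{|K|}{4\pi}\int_0^{2\pi}|\sin\theta|\,d\theta=\frac{|K|}{\pi}.
\]
This is a contradiction.

(b) Here, and only here, we use the theorem of Burago and Ivanov \cite{BI02} on which \cite{Wenger} also relies. It says that, in a finite-dimensional normed space, a convex planar disc has the least Holmes--Thompson area among Lipschitz discs with the same boundary.

Choose the $\xi_i$ so that the convex hull $K'$ of the points $\pm\xi_i$ satisfies $|K'|>(1-\varepsilon)|K|$. Consider the maps $\iota:=(\det(\xi_i,\cdot))_i$ and $U_j:=(u_j^{\xi_i})_i$ into $\R^k$ with the maximum norm. The planar disc $\iota(K)$ has Holmes--Thompson area $|K|\,|K'|/\pi$. The map $U_j$ is $R_j^{-1}$-Lipschitz. By the proof of Lemma~\ref{lem:test}, the loops $U_j\circ\gamma_j$ converge uniformly to $\iota\circ c$ with bounded Lipschitz constants. So the areas of the straight-line homotopies between them and $\iota\circ c$ tend to $0$. Attaching these homotopies to the discs $U_j\circ\phi_j$ gives discs with boundary $\iota\circ c$. Hence $|K|\,|K'|/\pi\le(1-\varepsilon)|K|^2/\pi$, contrary to the choice of $K'$.
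\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
Let $Y$ be the completion of $X$. A Lipschitz disc $\phi$ in $X$ induces a current $S\in\I_2(Y)$ with the same boundary, namely
\[
S(h,f,g):=\int_{D^2}(h\circ\phi)\,d(f\circ\phi)\wedge d(g\circ\phi).
\]
Lemma~\ref{lem:mixed} with $k=2$ shows that $\M(S)\le\frac4\pi\area(\phi)$. So $X$ is weakly admissible, and Theorem~\ref{thm:variants}(a) applies.
\end{proof}

\end{document}
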